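# The multi-stripe TSP beyond Kalmanson's theorem: hidden orders and Demidenko matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çela, Deineko and Woeginger proved that the identity tour is optimal for the $q$-stripe travelling salesman problem on a $q$-Kalmanson matrix. We strengthen this theorem. The identity tour is optimal even for a linear relaxation that does not depend on the numbering, and every optimal tour is a master tour. When the numbering is unknown, the optimal value and an exact description of all optimal tours can still be computed in time polynomial in both $n$ and $q$. We also settle two problems left open by these authors. For every fixed $q\ge2$, recognising permuted $q$-Kalmanson matrices is NP-complete, and the $q$-stripe TSP is NP-hard on Demidenko matrices. The latter holds even for the sum of a Kalmanson matrix and a symmetric Monge matrix.

## 1. Introduction

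Let $V$ be a set of $n\ge 2q+1$ cities with a symmetric distance matrix $D=(d(i,j))$. A *tour* $\pi$ places the cities on the positions $\mathbb Z_n$. A pair of cities is *short* in $\pi$ if their cyclic distance is at most $q$, and *long* otherwise. The short pairs form a $2q$-regular graph. The *$q$-stripe TSP* asks for a tour minimising
$$D(\pi)=\sum_{ij\text{ short in }\pi}d(i,j).$$
The case $q=1$ is the classical TSP.

The *crossing matching* of $2q+2$ cyclically ordered cities matches each city to the opposite one. We call $\pi$ a *$q$-Kalmanson order* of $D$ if, on every set of $2q+2$ cities, the crossing matching is a perfect matching of maximum weight. The order is *strict* if this maximum is always unique. The matrix is *$q$-Kalmanson* if the identity is such an order, and *permuted $q$-Kalmanson* if some tour is. Kalmanson matrices are the case $q=1$.

A symmetric matrix is

- *Monge* if $d(i,j)+d(r,s)\le d(i,s)+d(r,j)$ for all $i<r$ and $j<s$;
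- *Demidenko* if $d(i,j)+d(k,l)\le d(i,k)+d(j,l)$ for all $i<j<k<l$.

Kalmanson matrices, symmetric Monge matrices and their sums are Demidenko.

### Previous results

The $q$-stripe TSP is solved by one fixed tour on Kalmanson matrices [9, 11], and by another on symmetric Monge matrices [3]. The main theorem of Çela, Deineko and Woeginger [4] says that the identity is optimal on all $q$-Kalmanson matrices. They also show that the $q$-Kalmanson orders are exactly the *master tours*, those that induce an optimal tour on every subset of at least $2q+1$ cities. In work on Pfaffians, Crespo Ruiz and Santos [6] later determined the generators of the same cone of matrices.

For $q=1$, there are polynomial algorithms for recognising permuted Kalmanson matrices [8], for the TSP on Demidenko matrices [7], and for recognising permuted Demidenko matrices [5]. Whether the first two results extend to $q\ge2$ is asked in [4, Sections 4 and 7]. To my knowledge both questions have remained open.

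### New results

For $n=2q+1$ all tours have the same cost. For $n=2q+2$ the long pairs form an arbitrary perfect matching, so the problem is maximum-weight matching. We therefore assume $n\ge2q+3$ throughout.

A *split* is an unordered partition $\{S,V\setminus S\}$, which we name by either side. It is *large* if both sides have at least $q+2$ cities. Its cut matrix $\delta_S$ is $1$ on the pairs it separates and $0$ elsewhere. A *run* of a tour is a set of cities in consecutive positions. Consider the following relaxation, with one real variable per pair of cities:
$$\min\ \langle D,x\rangle\quad\text{subject to}\quad \sum_{j\ne i}x_{ij}=2q\ \ (i\in V),\qquad x\le1,\qquad \langle\delta_S,x\rangle\ge q(q+1)\ \ (S\text{ large}).\tag{LP}$$

**Theorem 1.** Let $D$ be permuted $q$-Kalmanson. The incidence vector of the short pairs of any $q$-Kalmanson order is optimal for (LP). Conversely, every optimal tour is a $q$-Kalmanson order, and hence a master tour.

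Every tour is feasible for (LP), so Theorem 1 contains the main theorem of [4]. The next theorem drops the assumption that the order is given.

**Theorem 2.** There is a polynomial-time algorithm that, given $q$ and a rational permuted $q$-Kalmanson matrix, computes

1. the optimal value of the $q$-stripe TSP;
2. a family $\mathcal S$ of splits and a graph $H$ such that a tour is optimal if and only if every $S\in\mathcal S$ is a run and every edge of $H$ is short.

Moreover, for an arbitrary rational matrix, one can find a strict $q$-Kalmanson order in polynomial time, or decide that none exists.

Strictness cannot be dropped from the last statement.

**Theorem 3.** For every fixed $q\ge2$, it is NP-complete to decide whether a symmetric $0$–$1$ matrix is permuted $q$-Kalmanson, that is, whether it has a master tour. Unless P = NP, no polynomial-time algorithm finds an optimal tour for every permuted $q$-Kalmanson matrix.

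**Theorem 4.** For every fixed $q\ge2$, the decision version of the $q$-stripe TSP is NP-complete on matrices $K+M$, where $K$ is a given Kalmanson matrix and $M$ a given symmetric Monge matrix. In particular, it is NP-complete on Demidenko matrices.

The entries in Theorem 4 have polynomially many bits. We do not prove strong NP-hardness there.

## 2. Certificates and the proof of Theorem 1

Write $e_\pi(S)$ for the number of short pairs inside $S$. Regularity gives
$$\delta_S(\pi)=2q|S|-2e_\pi(S).\tag{1}$$
Part (a) below is the equality case of Katona's cycle lemma.

**Lemma 5.** Let $\pi$ be a tour.

(a) If all pairs in a set of $q+1$ cities are short, the set is a run.

(b) If $S$ is a large split, then $\delta_S(\pi)\ge q(q+1)$, with equality if and only if $S$ is a run.

*Proof.* (a) Identify cities with positions, and let the set $Q$ contain $0$. Then $Q\subseteq[-q,q]$. Since $n\ge2q+3$, pairs with difference $q+1$ or $q+2$ are long. Hence $Q$ contains exactly one element of each pair $\{t,t-q-1\}$, $1\le t\le q$. If $t<q$ and $t+1\in Q$, then $t-q-1\notin Q$, so $t\in Q$. Thus $Q=[k-q,k]$ for some $k$.

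(b) Choose any $T\subseteq V\setminus S$ of size $q+1$, and let $\pi'$ be the tour induced on $S\cup T$. It has at least $2q+3$ cities. Short pairs remain short in $\pi'$, so (1) gives
$$\delta_S(\pi)\ge\delta_S(\pi')=2q(q+1)-2e_{\pi'}(T)\ge q(q+1).$$
If equality holds, then $T$ is a run of $\pi'$ by (a), for every choice of $T$. If $S$ were not a run of $\pi$, we could choose $T$ to meet two different maximal runs of $V\setminus S$, a contradiction. Conversely, if $S$ is a run, each of its two ends is spanned by $q(q+1)/2$ short pairs, and these are exactly the short pairs it separates. ∎

A *certificate* for $D$ is a representation
$$d(i,j)=a_i+a_j+\sum_{S\text{ large}}w_S\,\delta_S(i,j)-u_{ij}\qquad(i\ne j),\tag{2}$$
with $a$ real and $w,u\ge0$. Its *value* is
$$\Phi=2q\sum_i a_i+q(q+1)\sum_Sw_S-\sum_eu_e.$$
It *fits* $\pi$ if every $S$ with $w_S>0$ is a run and every pair $e$ with $u_e>0$ is short.

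The next lemma is the cone description of Crespo Ruiz and Santos [6] in our notation. We include a proof for completeness.

**Lemma 6.** At most one certificate fits a given tour $\pi$. One exists if and only if $\pi$ is a $q$-Kalmanson order. The order is strict if and only if this certificate has $w_S>0$ for all large splits that are runs and $u_e>0$ for all short pairs.

*Proof.* Number the cities along $\pi$. Consider representations (2) that use only runs and short pairs, with coefficients of arbitrary sign. The number of coefficients is
$$n+\tfrac12n(n-2q-3)+nq=\tbinom n2.$$

For a large split given by the run $S=[i,j]$, put
$$\lambda_S(D)=\tfrac12\big(d(i-1,j)+d(i,j+1)-d(i,j)-d(i-1,j+1)\big).$$
This involves only long pairs, and it vanishes on the matrices $(a_i+a_j)$. If a run $S'$ has indicator function $\chi$, then $\lambda_S(\delta_{S'})=(\chi_i-\chi_{i-1})(\chi_j-\chi_{j+1})$. This is $1$ if $S'$ and $S$ give the same split, and $0$ otherwise. Hence $w_S=\lambda_S(D)$.

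Suppose $D=0$. Then $w=0$, and the long pairs give $a_i+a_{i+q+1}=a_i+a_{i+q+2}=0$ for all $i$. So $a=0$, and then $u=0$. By the dimension count, every $D$ has exactly one such representation.

Suppose $w,u\ge0$, and fix a set $Q$ of $2q+2$ cities. Its crossing matching has no short pair. For each run $S$, it has $\min(|Q\cap S|,|Q\setminus S|)$ edges across $S$, which is the maximum possible. So it has maximum weight, and $\pi$ is a $q$-Kalmanson order.

Conversely, let $\pi$ be a $q$-Kalmanson order. For $S=[i,j]$, take $i-1,i,j,j+1$ and $q-1$ further cities from each side of the split. The crossing matching contains $\{i-1,j\}$ and $\{i,j+1\}$. Replacing these by $\{i,j\}$ and $\{i-1,j+1\}$ shows that $w_S\ge0$.

After a rotation, any short pair is $e=\{t,q+2\}$ with $2\le t\le q+1$. On $\{1,\dots,2q+2\}$, compare the crossing matching with
$$N=\{e\}\cup\{\{s,s+q+2\}:1\le s<t\}\cup\{\{s,s+q+1\}:t<s\le q+1\}.$$
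Both match the first $q+1$ cities to the last $q+1$. So each gap between consecutive cities is spanned equally often by the two matchings. All their edges have difference at most $q+2$, so none spans both ends of a run that gives a large split. Hence each $\delta_S$ in the representation has the same weight on both matchings. The only short pair in either matching is $e$. The weight of the crossing matching minus that of $N$ is therefore $u_e$, so $u_e\ge0$.

Finally, the matrices for which $\pi$ is strict form the interior of the cone just described. In the coordinates $(a,w,u)$, this interior is given by $w,u>0$. ∎

In particular, one can test in polynomial time whether a given tour is a $q$-Kalmanson order, and whether it is strict.

**Proof of Theorem 1.** For any certificate and any $x$ feasible for (LP),
$$\langle D,x\rangle-\Phi=\sum_Sw_S\big(\langle\delta_S,x\rangle-q(q+1)\big)+\sum_eu_e(1-x_e)\ \ge0.\tag{3}$$
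By Lemma 5(b), every tour $\pi$ is feasible, and
$$D(\pi)\ge\Phi,\quad\text{with equality if and only if the certificate fits }\pi.\tag{4}$$
Let $\sigma$ be a $q$-Kalmanson order, and take the certificate that fits it. Then $D(\sigma)=\Phi$, so $\sigma$ is optimal for (LP) by (3). Any optimal tour $\pi$ also has $D(\pi)=\Phi$. The certificate therefore fits $\pi$, and $\pi$ is a $q$-Kalmanson order by Lemma 6. ∎

By (4), every certificate of maximum value fits $\sigma$. So there is exactly one, which we call the *canonical certificate* of $D$. Its value is the optimal tour cost, and it fits exactly the optimal tours.

## 3. Proof of Theorem 2

We compute the canonical certificate without finding a tour. Then $\mathcal S=\{S:w_S>0\}$ and $H=\{e:u_e>0\}$ are as required. As in the split decomposition algorithm of Bandelt and Dress [1], we add cities one at a time. The difficulty is that deleting a city can turn a large split into a clique of $H$, so we must be able to find these cliques.

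**Lemma 7.** Let $H$ be a graph on $k\ge2q+3$ vertices whose edges are all short in some unknown tour. Then $H$ has at most $k$ cliques of size $q+1$, and they can be listed in time polynomial in $k$.

*Proof.* The bound follows from Lemma 5(a). For each edge $ij$, let $W$ be the set of common neighbours of $i$ and $j$, and solve
$$\max\sum_{v\in W}y_v\quad\text{subject to}\quad0\le y\le1,\qquad y_v+y_z\le1\ \text{ for distinct nonadjacent }v,z\in W.$$
Output $\{i,j\}\cup\{v:y_v=1\}$ if it is a clique of size $q+1$.

We show that every such clique is found. In the unknown tour we may take it to be $[0,q]$. Consider $i=0$ and $j=q$. Then $W=I\cup J$, where
$$I=[1,q-1],\qquad J\subseteq[k-q,2q]\subseteq[q+3,2q].$$
For $z\in J$, both $z-q-1$ and $z-q-2$ lie in $I$ and are nonadjacent to $z$.

Fix $v\in I$. Match $z\in J$ to $z-q-1$ if $z-q-1>v$, and to $z-q-2$ otherwise. This is an injection from $J$ into $I\setminus\{v\}$. Every feasible $y$ therefore has objective at most $q-2+y_v$. The indicator of $I$ has objective $q-1$. So every optimum is $1$ on all of $I$, and consequently $0$ on $J$. ∎

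Let $V_k$ consist of the first $k$ cities of the input. An unknown $q$-Kalmanson order $\sigma$ induces a $q$-Kalmanson order $\sigma_k$ on $V_k$. For $k\ge2q+3$, let $\mathcal S_k$ and $H_k$ be the supports of the canonical certificate on $V_k$. The members of $\mathcal S_k$ are runs of $\sigma_k$, so $|\mathcal S_k|\le k^2$.

Suppose we know a family $\mathcal F_k\supseteq\mathcal S_k$ of $O(k^2)$ large splits. Maximising $\Phi$ over the certificates with $w$ supported on $\mathcal F_k$ is then a linear program of polynomial size. Its unique optimum is the canonical certificate.

For $k=2q+3$ there are no large splits, so we take $\mathcal F_k=\emptyset$. For larger $k$, write $V_k=V_{k-1}\cup\{v\}$. Let $\mathcal F_k$ consist of the large splits of the form $Q\cup\{v\}$, where $Q$ is

- a side of a split in $\mathcal S_{k-1}$, or
- a clique of size $q+1$ in $H_{k-1}$.

By Lemma 7, this family has size $O(k^2)$ and can be computed in polynomial time.

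To prove $\mathcal S_k\subseteq\mathcal F_k$, restrict the canonical certificate on $V_k$ to $V_{k-1}$. Short pairs stay short. Write each split in $\mathcal S_k$ as $S=Q\cup\{v\}$, so that $Q$ is a run of $\sigma_{k-1}$. If $|Q|\ge q+2$, the term $w_S\delta_S$ restricts to the large split $Q$. If $|Q|=q+1$, it restricts to
$$w_S\chi_Q(i)+w_S\chi_Q(j)-2w_S\chi_Q(i)\chi_Q(j),$$
where $\chi_Q$ is the indicator of $Q$. We absorb this into $a$ and $u$. Doing so increases $u$ by $2w_S$ on every pair inside $Q$, and all these pairs are short.

The result is a certificate that fits $\sigma_{k-1}$, so it is the canonical one. Hence in the first case $Q$ is a side of a split in $\mathcal S_{k-1}$, and in the second it is a clique of $H_{k-1}$. This proves $\mathcal S_k\subseteq\mathcal F_k$.

Only supports are passed from one round to the next, so bit lengths do not accumulate. This proves statements 1 and 2.

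If a strict order exists, then by Lemma 6 the graph $H$ consists of all its short pairs. The cliques of size $q+1$ are then the $n$ runs $Q_t=[t,t+q]$, and Lemma 7 lists them. Two of them share $q$ cities exactly when they are consecutive, and $Q_t\setminus Q_{t+1}=\{t\}$. This recovers the order up to rotation and reflection. On an arbitrary matrix, run this procedure within its polynomial time bound, test the output with Lemma 6, and reject if anything fails. ∎

## 4. Proof of Theorem 3

Membership in NP follows from Lemma 6. Call a tour a *layout* of a graph $H$ if all edges of $H$ are short. The existence of a layout is the cycle-bandwidth problem, whose NP-completeness is due to Leung, Vornberger and Witthoff [12]. We need instances with extra properties, so we give a direct construction.

We reduce from the strongly NP-complete problem 3-Partition [10]. The input consists of integers $t_1,\dots,t_{3m}$ in unary, with $T/4<t_j<T/2$ and sum $mT$. The question is whether they can be divided into $m$ groups of sum $T$. We may assume $m\ge3$ and, by scaling, $T\ge3q$. The graph $H$ consists of

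- $m$ *walls* $W_i$, $i\in\mathbb Z_m$, each a clique of size $q+1$ with two distinct marked vertices $\alpha_i,\beta_i$;
- for each $i$, a *link*, which is a path with $T$ edges from $\beta_i$ to $\alpha_{i+1}$ through new vertices;
- for each $j$, an *item*, which is a separate path with $(q-1)t_j$ vertices.

It has $n=mq(T+1)\ge2q^2+8q+6$ vertices, maximum degree $q+1$, and no clique of size $q+2$.

**Claim A.** $H$ has a layout if and only if the partition exists.

Given a partition, place each wall as a run from $\alpha_i$ to $\beta_i$, and place the links with steps of length $q$. Between consecutive walls, $(q-1)T$ positions remain free. Successive free positions there are at distance at most $2\le q$. So they can be filled with the items of one group.

Conversely, in a layout each wall is a run, by Lemma 5(a). The walls leave $m$ arcs between them, and no short pair jumps over a wall. So each item lies in a single arc, and the interior of the $i$-th link lies in an arc bordered by $W_i$ and $W_{i+1}$. As $m\ge3$, different links use different arcs. A link crosses its arc in $T$ steps, so each arc has at most $qT-1$ positions. Together the arcs have $n-m(q+1)=m(qT-1)$ positions, so each has exactly $qT-1$. Each arc thus contains exactly $(q-1)T$ item vertices, which gives the partition.

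Now set $d(i,j)=0$ for the edges of $H$, and $d(i,j)=1$ for all other pairs.

**Claim B.** The $q$-Kalmanson orders of $D$ are exactly the layouts of $H$.

Crossing matchings consist of long pairs. In a layout they therefore have weight $q+1$, which is the maximum possible.

Conversely, suppose an edge $ij$ of $H$ is long in $\pi$. Let $P$ consist of $i$, $j$ and $q$ cities from the shorter arc between them. The other arc has at least
$$(n-2)/2\ge q+(q+1)(q+2)$$
cities. It therefore contains a set $P'$ of $q$ cities with no $H$-neighbour in $P$. The crossing matching on $P\cup P'$ contains $ij$, so its weight is at most $q$. But $P$ is not a clique. Matching one nonadjacent pair inside $P$, and the rest of $P$ to $P'$, gives weight $q+1$. So $\pi$ is not a $q$-Kalmanson order.

The two claims prove NP-completeness. On a yes-instance, $D$ is permuted $q$-Kalmanson and its optimal tours are exactly the layouts. A polynomial algorithm for finding such tours would decide 3-Partition: run it within its time bound, and check whether the output is a layout. ∎

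## 5. Proof of Theorem 4

Membership in NP is clear. We reduce from the following problem. Given a tripartite graph $\Gamma$ with parts $\{s_1,\dots,s_m\}$, $X$ and $Y$, each of size $m$, can its vertices be partitioned into triangles? This is NP-complete: apply the reduction for Partition into Triangles in [10] to three-dimensional matching (see also [2]).

We construct a sequence of Kalmanson and Monge objectives, to be minimised lexicographically. They force a rigid skeleton in which the only relevant freedom is the choice of $m$ triples. A last objective tests these triples against $\Gamma$.

### 5.1 Two kinds of objectives

The cities will be numbered $1,\dots,n$. An *interval* refers to this numbering, whereas a run refers to positions in a tour. Two cities or positions are *adjacent*, or *neighbours*, if they are at cyclic distance at most $q$ in the tour.

- For a cyclic interval $I$, let $\operatorname{Att}(I)=\delta_I$. This is a Kalmanson matrix. By (1), minimising it maximises the number of adjacent pairs inside $I$.
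- For $a<b$, let $\mu_{a,b}=\operatorname{Rep}([1,a],[b,n])$ be the symmetric $0$–$1$ matrix of the pairs with one city in $[1,a]$ and the other in $[b,n]$. Its entries are $f(i)g(j)+g(i)f(j)$ with $f$ nonincreasing and $g$ nondecreasing, so it is Monge. Minimising it minimises the number of adjacent pairs between the two sets.

### 5.2 Cities and standard tours

Put $p=4q+3$ and $n=(m+2)p$. The cities are divided into the following *cells*. A tour is *standard* if every cell occupies the listed positions, in any internal order.

| Cell | Size | Standard positions |
|---|---|---|
| $g_i$, $1\le i\le m$ | $1$ | $ip-q$ |
| $s_i$, $0\le i\le m$ | $1$ | $ip$ |
| $b_i$, $0\le i\le m$ | $1$ | $ip+q$ |
| $B_i$, $0\le i\le m$ | $q+1$ | $ip+q+1,\dots,ip+2q+1$ |
| $C_i$, $0\le i\le m$ | $q+1$ | $ip+2q+2,\dots,ip+3q+2$ |
| $X$ | $m$ | $ip-1$, for $1\le i\le m$ |
| $Y$ | $m$ | $ip+1$ if $q=2$, and $ip-2$ if $q\ge3$, for $1\le i\le m$ |
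| $Z$ | the rest | all other positions |

Note that $g_{i+1}$ immediately follows $C_i$. The first five rows form the *skeleton*. It leaves two kinds of *holes*, where $1\le t\le q-1$:

- the *left hole* $ip-t$ (for $i\ge1$), whose skeleton neighbours are $g_i$, $s_i$ and $t$ cities of $C_{i-1}$;
- the *right hole* $ip+t$ (for $i\ge0$), whose skeleton neighbours are $s_i$, $b_i$ and $t$ cities of $B_i$.

Number the cities of the *low cells*
$$s_0,\ g_1,s_1,\ \dots,\ g_m,s_m,\ X,\ Y$$
upwards from $1$, in this order. Number the cities of the *high cells*
$$B_0,b_0,C_0,\ \dots,\ B_m,b_m,C_m$$
downwards from $n$, in this order. The cities of $Z$ get the remaining numbers.

### 5.3 Forcing a standard tour

We first treat $B_0,b_0,s_0,C_0$. Then we treat $g_i,s_i,B_i,b_i,C_i$ for $i=1,\dots,m$, and finally $X$ and $Y$.

At each step, let $L$ and $R$ be the unions of the low and high cells treated so far, including the current cell. Then $L$ is an initial interval, $R$ is a final interval, and $L\cup R$ is a cyclic interval. Each step appends the following objectives, in the order shown. All are of the two kinds in Section 5.1.

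| Current cell | Objectives |
|---|---|
| $B_0$ | $\operatorname{Att}(B_0)$ |
| $b_0$ | $\operatorname{Att}(R)$ |
| $s_0$ | $\operatorname{Rep}(L,B_0)$, $\operatorname{Att}(L\cup R)$ |
| $C_i$, $i\ge0$ | $\operatorname{Att}(C_i)$, $\operatorname{Att}(B_i\cup\{b_i\}\cup C_i)$ |
| $g_i$, $i\ge1$ | $\operatorname{Rep}(L,R\setminus C_{i-1})$, $\operatorname{Att}(L\cup R)$ |
| $s_i$, $i\ge1$ | $\operatorname{Rep}(L,R)$, $\operatorname{Att}(\{g_i,s_i\})$ |
| $B_i$, $i\ge1$ | $\operatorname{Rep}(L,R)$, $\operatorname{Att}(B_i)$ |
| $b_i$, $i\ge1$ | $\operatorname{Rep}(L\setminus\{s_i\},R)$, $\operatorname{Att}(L\cup R)$ |
| $X$ | $\operatorname{Rep}(L\setminus X,V\setminus L)$, $\operatorname{Rep}(L,R)$ |
| $Y$ | $\operatorname{Rep}(L\setminus Y,V\setminus L)$, $\operatorname{Rep}(L,R)$ |

**Lemma 8.** Up to rotation and reflection, the lexicographic minimisers of this sequence are exactly the standard tours.

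*Proof.* A tour *survives* if it lexicographically minimises the objectives considered so far. We show by induction that all standard tours survive, and that in every surviving tour the treated cells occupy their standard positions. The one exception is $B_i$ for $i\ge1$, whose position is fixed one step later, together with $b_i$. At each step, pairs of previously treated cities contribute a constant, which we ignore.

*Cells $B_0,b_0,s_0$.* By Lemma 5(a), the first objective makes $B_0$ a run. A city outside this run has at most $q$ neighbours in it, with equality exactly when it lies immediately beside the run. So after a rotation and reflection, $B_0$ and $b_0$ are standard. The next two objectives require $s_0$ to be adjacent to $b_0$ but to no city of $B_0$. Only position $0$ qualifies.

From now on the free positions are the holes already enclosed and one long arc, the *reservoir*. The reservoir starts after the last fixed skeleton position and ends at $n-1$. It has at least $5q+3$ positions, so none of them is adjacent to cities beyond both of its ends. The only treated city adjacent to it across its far end is $s_0$. Every run of $q+1$ free positions lies in the reservoir.

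*Cell $C_i$.* The first objective makes $C_i$ a run, so it lies in the reservoir. No reservoir position is adjacent to $b_i$. The successive reservoir positions have $q,q-1,\dots,1,0,0,\dots$ neighbours in $B_i$. The second objective therefore puts $C_i$ immediately after $B_i$.

*Cell $g_i$.* The first objective forbids neighbours in $R\setminus C_{i-1}$, since the standard position has none. This excludes every enclosed hole: a right hole is adjacent to some $b_j$, and a left hole to some $C_j$ with $j\le i-2$. The second objective maximises the number of treated neighbours. The first reservoir position has $q$. Later positions near $C_{i-1}$ have fewer, and positions near $s_0$ have one. Since $q\ge2$, the standard position is the unique best choice.

*Cell $s_i$.* The objectives require $s_i$ to have no neighbour in $R$ and to be adjacent to $g_i$. The free neighbours of $g_i$ are $ip-q+1,\dots,ip$. All except $ip$ are adjacent to a city of $C_{i-1}$, whereas $ip$ has no neighbour in $R$.

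*Cell $B_i$.* The objectives make $B_i$ a run with no neighbour in $L$, as it is in a standard tour. So it lies in $[ip+q+1,\,n-q-1]$. Wherever it lies there, it has no previously treated neighbour. The adjacency counts among treated cells are thus the same in all surviving tours.

*Cell $b_i$.* The first objective forbids neighbours in $L\setminus\{s_i\}$, since the standard position has none. This excludes the left holes, which are adjacent to some $g_j$. It also excludes the enclosed right holes and the far end of the reservoir, which are adjacent to some $s_j$ with $j<i$.

The treated neighbours of $b_i$ therefore lie in $\{s_i\}\cup B_i$, and there are at most $q+1$ of them. Equality holds exactly when $b_i$ is adjacent to $s_i$ and lies immediately beside $B_i$. In that case $b_i$ is at a position at most $ip+q$, while $B_i$ starts at $ip+q+1$ or later. So the second objective forces both cells into their standard positions.

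This fixes the skeleton.

*Cell $X$.* The number of adjacent pairs leaving $L\setminus X$ is now constant. So the first objective maximises the number of adjacent pairs between $X$ and $L\setminus X$. A left hole has two neighbours in $L\setminus X$, and every other free position has at most one. Hence $X$ occupies left holes. The hole $ip-t$ has $t$ neighbours in $R$, so the second objective selects the $m$ holes with $t=1$.

*Cell $Y$.* In the same way, the first objective maximises the number of adjacent pairs between $Y$ and $L\setminus Y$.

If $q=2$, the $m$ positions $ip+1$ with $i\ge1$ have two neighbours in $L\setminus Y$. Every other free position has at most one, so $Y$ is standard.

If $q\ge3$, the remaining left holes have three such neighbours, and every other free position has at most two. The second objective then selects the left holes with $t=2$.

The cell $Z$ fills the remaining positions. ∎

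### 5.4 Encoding the graph

Let $\kappa_j=\delta_{[1,j]}$. For each low city, the number of neighbours with a smaller number is the same in all standard tours:

- it is $0$ for $s_0$ and for each $g_i$;
- it is $1$ for each $s_i$ with $i\ge1$;
- it is $2$ for each city of $X$;
- it is $2$ for each city of $Y$ if $q=2$, and $3$ if $q\ge3$.

By (1), $\kappa_j(\pi)$ is therefore constant on standard tours, for every low city $j$.

Let $u<v$ be vertices of $\Gamma$, viewed as low cities. Then $3\le u<v<n$. Define
$$F_{uv}=2\mu_{u,v}+2\mu_{u-1,v+1}+\delta_{[u,v-1]}+\delta_{[u+1,v]}.$$
This is a Monge matrix plus a Kalmanson matrix. Let $\mathbf 1_{uv}$ be the indicator matrix of the pair $uv$. We have the identities
$$\mathbf 1_{uv}=\mu_{u,v}-\mu_{u-1,v}-\mu_{u,v+1}+\mu_{u-1,v+1},\qquad \delta_{[a+1,b-1]}=\kappa_a+\kappa_{b-1}-2\mu_{a,b}.$$
Together they give
$$F_{uv}=2\cdot\mathbf 1_{uv}+\kappa_{u-1}+\kappa_u+\kappa_{v-1}+\kappa_v.$$

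Let $F$ be the sum of $F_{uv}$ over the non-edges $uv$ of $\Gamma$. On standard tours,
$$F(\pi)=\text{constant}+2\nu(\pi),$$
where $\nu(\pi)$ is the number of non-edges of $\Gamma$ that are short in $\pi$.

In a standard tour, the short pairs among the vertices of $\Gamma$ form $m$ disjoint triangles $\{s_i,x,y\}$ with $x\in X$ and $y\in Y$. Every partition into such triples occurs. Hence $\Gamma$ has a triangle partition if and only if some standard tour has $\nu=0$.

Finally, let $W_1,\dots,W_N$ be the objectives of Section 5.3 followed by $W_N=F$, so that $N=O(m)$. They are nonnegative integer matrices with entries at most $3n^2$. Every tour thus costs less than $\Lambda=3qn^3+1$ under each of them. Put
$$D=\sum_{t=1}^N\Lambda^{N-t}W_t.$$
Minimising $D$ is the same as minimising $W_1,\dots,W_N$ lexicographically. The entries of $D$ have $O(m\log n)$ bits. Collecting the $\delta$-terms and the $\mu$-terms writes $D=K+M$, with $K$ Kalmanson and $M$ symmetric Monge.

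By Lemma 8, every optimal tour is standard up to rotation and reflection. On standard tours, $D(\pi)-2\nu(\pi)$ equals a constant $\theta$, which can be computed from any one of them. So a tour of cost at most $\theta$ exists if and only if $\Gamma$ has a triangle partition. ∎
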